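# The left tail of the thinned Tracy–Widom distributions: the full transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the left-tail asymptotics of the thinned GOE, GUE and GSE Tracy–Widom distributions, including the constant factor, throughout the oscillatory region between the Weibull and Tracy–Widom regimes. This answers a question of Bothner and Buckingham. We also obtain uniform asymptotics for the eigenvalues of the Airy kernel, and sharp large deviations for a deficit of Airy points on a half-line.

## 1. The problem and the results

Delete each eigenvalue of a large GOE, GUE or GSE matrix independently with probability $1-\gamma$. The largest surviving eigenvalue has a limit law $F_\beta(s,\gamma)$, $\beta=1,2,4$, which we normalize as in [BB]. Throughout,

$$s=-t,\qquad T=t^{3/2},\qquad \gamma=1-e^{-v},\qquad v_c=\tfrac{2\sqrt2}{3}T,\qquad \bar N=\tfrac{2}{3\pi}T .$$

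If $\mathcal N_t$ is the number of Airy points in $(-t,\infty)$, then

$$F_2(-t,\gamma)=\mathbb E\,e^{-v\mathcal N_t}=\prod_{j\ge0}(1-\gamma\lambda_j),$$

where $1>\lambda_0>\lambda_1>\dots>0$ are the eigenvalues of the Airy kernel on $(-t,\infty)$.

As $t\to\infty$, $\log F_2\sim-t^3/12$ for $\gamma=1$, whereas $\log F_2\sim-\bar Nv$ for fixed $\gamma\in(0,1)$. An oscillatory regime between the two was observed numerically in [BCP]. Bothner and Buckingham [BB, §1.1] asked how one behaviour turns into the other as $\gamma\uparrow1$, for all three $\beta$.

### Previous results

To my knowledge, the best results are the following.

**Small $v$.** Bothner and Buckingham [BB, Theorem 1.2] proved that, for $0\le v<t^{1/2-\epsilon}$ and $\xi=v/2\pi$,

$$\log F_2=-\bar Nv+\xi^2\log(8T)+\log|G(1+i\xi)|^2+O(v^3/T+v/t).\tag{1}$$

Here $G$ is the Barnes function. For $\beta=1,4$ they treat fixed $v$.

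**Large $v$.** Bothner [B2] found the asymptotics of $F_2$ for $v\ge v_c-\chi\log T$ with $\chi$ fixed. He also proved the following formula, predicted in [TW], for fixed $j$:

$$1-\lambda_j\sim\frac{\sqrt{2\pi}}{j!}\,(2^{7/2}T)^{j+1/2}e^{-v_c}.\tag{2}$$

**In between.** Bothner [B1] found elliptic asymptotics of the associated Painlevé II solution. Corwin and Ghosal [CG] deduced a leading-order bound on $\log F_2$ for $v=t^{3/2-\delta}$, with an error that is a positive power of $t$. They noted that they could not justify a full expansion. Zhong [Z] proved a large deviation principle for the Airy process, which concerns only the order $t^3$. For the sine kernel, an analogous transition is studied in [BDIK].

### New results

For $0<E<\frac14$, let $a<b$ be the roots of $z^2-z+E$. Put $\Delta=1-4E=(b-a)^2$ and

$$A(E)=\frac1\pi\int_a^b\sqrt{\frac{(z-a)(b-z)}{z}}\,dz,\qquad B(E)=2\int_0^a\sqrt{\frac{(a-z)(b-z)}{z}}\,dz .$$

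As $E$ increases, $TA$ decreases from $\bar N$ to $0$ and $TB$ increases from $0$ to $v_c$. Given $0<v<v_c$, define $E$ and $N$ by

$$v=TB(E),\qquad N=TA(E).$$

Let $\mathsf K,\mathsf K'$ be the complete elliptic integrals of the first kind with moduli $k=\sqrt{a/b}$ and $k'=\sqrt{1-k^2}$. Put

$$\tau=i\mathsf K'/\mathsf K,\qquad\vartheta(x|\tau)=\sum_{l\in\mathbb Z}e^{\pi i\tau l^2+2\pi ilx},\qquad g(\xi)=|G(1+i\xi)|^2\,\xi^{\xi^2}e^{-3\xi^2/2},$$

$$Z=g\Big(\frac v{2\pi}\Big)\Big(\frac{B\sqrt b}{\pi a(b-a)}\Big)^{1/6}\exp\Big(-\frac{T^2E}{3}-\frac{Nv}{2}\Big).$$

**Theorem 1.** There are constants $t_0,N_0$ such that, uniformly for $t\ge t_0$ and all $0<v<v_c$ with $N\ge N_0$,

$$F_2(-t,1-e^{-v})=Z\,\frac{\vartheta(N|\tau)}{\vartheta(0|\tau)}\Big(1+O\big(N^{-1}+T^{-1/4}\log T\big)\Big),$$

$$F_1(-t,1-e^{-v/2})=\Big(\frac{2Z}{1+e^{v/2}}\Big)^{1/2}\,\frac{\vartheta(N+\frac12|2\tau)}{\vartheta(\frac12|2\tau)}\,\big(1+O(N^{-1})+o(1)\big),$$

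$$F_4(-t,1-e^{-v})=\frac{Z^{1/2}}{2}\sum_\pm\Big(\frac{1+\sqrt\gamma}{1-\sqrt\gamma}\Big)^{\pm1/4}\frac{\vartheta(\frac N2\mp\frac14|\frac\tau2)}{\vartheta(\frac12|2\tau)}\,\big(1+O(N^{-1})+o(1)\big).$$

The terms $o(1)$ tend to zero as $t\to\infty$, uniformly in $v$.

If $N$ stays bounded or $v\ge v_c$, one is in the range of [B2]. Section 5.4 extends that range to $\beta=1,4$. So every way of letting $t\to\infty$ with $\gamma\in[0,1]$ is now covered with relative error $o(1)$.

**Theorem 2.** Let $0<n+\frac12<\bar N$, define $E$ by $TA(E)=n+\frac12$, and put $m=TE\Delta$. If $m$ exceeds an absolute constant $m_0$, then

$$\log\frac{\lambda_n}{1-\lambda_n}=TB(E)-\frac{1-6E}{12\,m\,A'(E)}+O\Big(\frac1{m^2\log(1/E)}\Big).$$

**Theorem 3.** Let $t\ge t_0$ and $N_0\le n\le\bar N-T^{1/4}\log T$. Choose $v$ so that $N=n$. Then

$$\mathbb P(\mathcal N_t=n)=\sqrt{\frac{\pi}{2\mathsf K'}}\;Z\,e^{nv}\Big(1+O\big(n^{-1}+T^{-1/4}\log T\big)\Big).$$

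### Method

The key idea comes from Al-Aifari, Defrise and Katsevich [ADK]. They find the exponentially small singular values of a truncated Hilbert transform from a commuting differential operator. They continue a WKB solution through the upper half-plane, around the singular points, and read off the singular value from the coefficient of a logarithm.

We apply this idea to the commuting operator of Tracy and Widom [TW]. It gives an exact formula for $\lambda_n/(1-\lambda_n)$, which we evaluate accurately enough to sum over about $T$ eigenvalues. Computing a determinant from such eigenvalues goes back to des Cloizeaux and Mehta [CM].

Implied constants below are absolute. The symbols $c_i(t)$ denote quantities that depend only on $t$.

## 2. Preliminaries

### 2.1 Quoted facts

Let $\mathcal H$ be the trace class operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(x+y-t)$. Its square has eigenvalues $\lambda_j$. Put

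$$\mu=\mu(t,\gamma)=\log\frac{\det(1+\sqrt\gamma\,\mathcal H)}{\det(1-\sqrt\gamma\,\mathcal H)},\qquad \rho=\mu-\operatorname{artanh}\sqrt\gamma .$$

By an identity of Desrosiers and Forrester, $\mu$ is the integral over $(-t,\infty)$ of the Ablowitz–Segur solution of Painlevé II; see [F, §1.2]. Dieng's formulas ([F, §1.2], [BB, Proposition 1.1]) can then be written as

$$F_4(-t,\gamma)=F_2(-t,\gamma)^{1/2}\cosh\frac\mu2,\qquad F_1(-t,1-e^{-v/2})=\Big(\frac{2F_2(-t,\gamma)}{1+e^{v/2}}\Big)^{1/2}\cosh\frac\rho2 .\tag{3}$$

For the second we used $\cosh\mu-\sqrt\gamma\sinh\mu=\sqrt{1-\gamma}\cosh\rho$. The total integral formula of [BBDI] states that

$$\lim_{t\to\infty}\rho=0\quad\text{for each fixed }\gamma\in[0,1).\tag{4}$$

We use (1) and (4) to cover small $v$ and to fix two normalizing constants.

### 2.2 Periods

Put

$$Q=z-1+\frac Ez,\quad q=\sqrt Q,\quad V=-\frac1{4z^2},\quad p_0=-\frac{q'}{2q},\quad q_1=\frac{V-p_0'-p_0^2}{2q}.$$

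**Lemma 4.** Let $\Pi(E)=\oint q\,dz$ over a closed contour on which $q$ is single-valued and which avoids $0,a,b$. Then

$$E\Delta\,\Pi''=\tfrac34\Pi,\qquad \oint q_1\,dz=\Pi_1:=(\tfrac16-E)\Pi''-\tfrac14\Pi' .$$

*Proof.* Let $I_j=\oint z^{-j}q^{-3}dz$, so that $\oint z^{-j}q^{-1}dz=I_{j-1}-I_j+EI_{j+1}$. Integrating $d(z^{-j}/q)$ for $j=0,1,-1$ gives

$$I_0=EI_2,\qquad EI_3=2I_2-3I_1,\qquad I_{-1}=2I_0-3EI_1 .$$

Integrating $d(zq)$ gives $3\Pi=2E\oint(zq)^{-1}dz-\oint q^{-1}dz=-E\Delta I_2$. Differentiation in $E$ gives $\Pi'=EI_2-I_1/2$ and $\Pi''=-I_2/4$. Finally, integration by parts gives

$$\oint q_1\,dz=\oint\Big(\frac{Q''}{48q^3}-\frac1{8z^2q}\Big)dz=\frac{3I_1-I_2}{24}.$$

Both claims follow. ∎

The functions $A$ and $B$ are constant multiples of such periods. Define $A_1,B_1$ by the formula for $\Pi_1$. Direct differentiation gives

$$A'=-\frac{\mathsf K'}{\pi\sqrt b},\qquad B'=\frac{2\mathsf K}{\sqrt b}.\tag{5}$$

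By Lemma 4 their Wronskian is constant. Letting $E\to0$ shows that $AB'-A'B=\frac23$. Hence $AB'=\frac12(AB)'+\frac13$, and

$$\int_0^vN\,dv=\frac{T^2E}3+\frac{Nv}2 .\tag{6}$$

Put $\ell=\log(1/E)$ and $\ell_1=\log(2/\Delta)$. The function $A$ is analytic at $\frac14$, and $B$ is analytic at $0$. So (5) and Lemma 4 give, for $j=0,1$,

$$\begin{gathered}A\asymp\Delta,\quad -A'\asymp\ell,\quad |A^{(2+j)}|+|A_1^{(j)}|\lesssim E^{-1-j},\\ B\asymp E,\quad B'\asymp\ell_1,\quad |B^{(2+j)}|+|B_1^{(j)}|\lesssim\Delta^{-1-j}.\end{gathered}\tag{7}$$

## 3. An exact formula for the eigenvalues

Let $L\psi=-(x\psi')'+x(x-t)\psi$ on $(0,\infty)$. With $x=|X|^2$, this is the radial part of $-\frac14\nabla^2+|X|^4-t|X|^2$ on $\mathbb R^2$. It therefore has an orthogonal basis of real eigenfunctions,

$$L\psi_n=-t^2E_n\psi_n,\qquad \tfrac14>E_0>E_1>\cdots,\qquad\psi_n(0)=1 .$$

Each $\psi_n$ is entire and decays superexponentially, with its derivatives, in closed subsectors of $|\arg x|<\pi/3$. It has $n$ positive zeros, and these interlace the zeros of $\psi_{n+1}$.

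The function $L_x\operatorname{Ai}(x+y-t)=-\operatorname{Ai}'(x+y-t)-xy\operatorname{Ai}(x+y-t)$ is symmetric in $x,y$. So $\mathcal H\psi_n$ is an entire solution of the same equation as $\psi_n$. Every solution independent of $\psi_n$ has a logarithm at $0$. Hence, for some real $\sigma_n$,

$$\sigma_n\psi_n(x)=\int_0^\infty\operatorname{Ai}(x+y-t)\psi_n(y)\,dy\qquad(x\in\mathbb C).\tag{8}$$

**Lemma 5.** $\sigma_n=(-1)^n\sqrt{\lambda_n}$.

*Proof.* As $x\to+\infty$, the probability measure proportional to $\operatorname{Ai}(x+y-t)\,dy$ concentrates at $y=0$. The right side of (8) is therefore eventually positive. So $\sigma_n$ is nonzero and has sign $(-1)^n$.

It remains to show that $|\sigma_n|$ decreases. We combine a Wronskian argument of Krein and Adler with an identity of Slepian–Pollak type. The function $\omega=x(\psi_n\psi_{n+1}'-\psi_n'\psi_{n+1})$ vanishes at $0$ and $\infty$. Its critical points are the zeros of $\psi_n\psi_{n+1}$, and $\omega<0$ at each of them by interlacing. So $\omega<0$ on $(0,\infty)$.

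Put $X=\langle\psi_n',\psi_{n+1}\rangle$ and $Y=\langle\psi_n,\psi_{n+1}'\rangle$. Then $Y-X<0$ and $X+Y=-1$, so $|Y|>|X|$. Differentiating (8) and using the symmetry of $\operatorname{Ai}'(x+y-t)$ gives $\sigma_nX=\sigma_{n+1}Y$. Thus $|\sigma_{n+1}|<|\sigma_n|$. ∎

Write $w_n=\log\frac{\lambda_n}{1-\lambda_n}$. By the standard theory of irregular singular points, $Lf=-t^2E_nf$ has a solution in the upper half-plane with

$$f(x)\sim x^{-3/4}\exp\big(\tfrac23x^{3/2}-tx^{1/2}\big),\quad f'/f\sim x^{1/2}\qquad(x\to\infty,\ \tfrac\pi3\le\arg x\le\pi).$$

The flux $\operatorname{Im}(x\bar ff')$ is constant on each real half-axis. Call its values $\Phi_+$ for $x>0$ and $\Phi_-$ for $x<0$.

**Proposition 6.** $\Phi_-=-1$ and $\Phi_+=e^{-w_n}$.

*Proof.* Letting $x\to-\infty$ gives $\Phi_-=-1$.

Near $0$ we have $f=\alpha\psi_n\log x+(\text{analytic})$, where $\alpha=x(\psi_nf'-\psi_n'f)$ is constant. Thus $f=\alpha\log x+\alpha_0+O(x\log x)$ and $xf'=\alpha+O(x\log x)$. Passing above the origin adds $i\pi$ to the logarithm, so

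$$\Phi_+-\Phi_-=\pi|\alpha|^2 .$$

On the negative axis write $\psi_n=\kappa f+\bar\kappa\bar f$. Then $\alpha=2i\bar\kappa\Phi_-$, so

$$|\alpha|=2|\kappa|=\limsup_{x\to-\infty}|x|^{3/4}|\psi_n(x)| .$$

In (8), the range $y>|x|/2$ is negligible as $x\to-\infty$. On the rest, write $\operatorname{Ai}(u)=\operatorname{Ai}''(u)/u$ and integrate by parts twice. This gives

$$\sigma_n\psi_n(x)=-\frac{\operatorname{Ai}'(x-t)}{x-t}+O(|x|^{-5/4}).$$

The function $\operatorname{Ai}'(u)$ oscillates with amplitude $\sim\pi^{-1/2}|u|^{1/4}$. Therefore $\pi|\alpha|^2=1/\lambda_n$, and $\Phi_+=1/\lambda_n-1$. ∎

## 4. Proof of Theorem 2

If $L\phi=-t^2E\phi$, then $y(z)=z^{1/2}\phi(tz)$ satisfies

$$y''=(T^2Q+V)y.\tag{9}$$

The next lemma shows that a solution without zeros automatically has a WKB expansion. It lets us avoid any local analysis at turning points.

**Lemma 7.** Let $Q,V$ be any holomorphic functions on $|z-z_0|<r$ with $C^{-1}\le|Q/Q(z_0)|\le C$ and $|V|\le Cr^{-2}$. Put $M=Tr|Q(z_0)|^{1/2}$. Suppose that a solution $y$ of (9) has no zero in this disc and that $M\ge M_0(C)$. Then, for one branch $q$ of $\sqrt Q$,

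$$y'/y=Tq+p_0+T^{-1}q_1+O_C(r^{-1}M^{-2})\qquad(|z-z_0|\le r/2).$$

*Proof.* Rescale so that $z_0=0$, $r=1$, $|Q(0)|=1$ and $T=M$. Put $P=y'/(My)$.

We claim that $P^2-Q\to0$ on $|z|\le0.9$ as $M\to\infty$, uniformly in all the data. Otherwise take a sequence of counterexamples at points $z_j$. Normalize $Y_j(\zeta)=y_j(z_j+\zeta/M_j)$ so that $(Y_j(0),Y_j'(0))$ is a unit vector. A subsequence converges locally uniformly on $\mathbb C$ to a nonzero solution of $Y''=Q_*Y$, where $Q_*=\lim Q_j(z_j)\ne0$. By Hurwitz's theorem $Y$ has no zeros, so it is a pure exponential. Then $P_j(z_j)^2\to Q_*$, a contradiction.

Hence $P=q+o(1)$ for one branch $q$. Now $P^2+P'/M=Q+V/M^2$, and $P_*=q+p_0/M+q_1/M^2$ satisfies this equation up to $O(M^{-3})$. Therefore

$$(P+P_*)(P-P_*)=-(P-P_*)'/M+O(M^{-3}).$$

Three applications of Cauchy's estimate on shrinking discs give $P-P_*=O(M^{-3})$. ∎

**Proposition 8.** There is a constant $M_1$ such that the following hold, with all functions evaluated at $E=E_n>0$.

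(a) If $TE\ge M_1$, then $n+\frac12=TA+T^{-1}A_1+O((TE)^{-2})$.

(b) If $T\Delta\ge M_1$, then $w_n=TB+T^{-1}B_1+O((T\Delta)^{-2})$.

*Proof of (a).* We count zeros by a contour integral, as in the Wentzel–Dunham quantization rule. Put $\psi(z)=\psi_n(tz)$ and $y=z^{1/2}\psi$. On the positive axis,

$$(z\psi\psi')'=z\psi'^2+T^2(z-a)(z-b)\psi^2 .$$

So $\psi\psi'>0$ on $(0,a]$ and $\psi\psi'<0$ on $[b,\infty)$. In particular the $n$ positive zeros lie in $(a,b)$.

We exclude other zeros in the right half-plane by Hille's method. Suppose $\psi(z_1)=0$, where $z_1=r_1e^{i\varphi}$ and $0<\varphi<\pi/2$.

If $r_1\ge\sqrt E$, integrate along the horizontal ray $z_1+[0,\infty)$ to get $\int\big(|y'|^2+(T^2Q+V)|y|^2\big)=0$. On this ray $\operatorname{Im}Q=(1-E/|z|^2)\operatorname{Im}z\ge0$ and $\operatorname{Im}V>0$, a contradiction.

If $r_1<\sqrt E$, the function $u(r)=\psi(re^{i\varphi})$ satisfies

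$$e^{-2i\varphi}\int_0^{r_1}r|u'|^2dr+T^2\int_0^{r_1}\big(r^2e^{i\varphi}-r+Ee^{-i\varphi}\big)|u|^2dr=0 .$$

The imaginary part of the left side is negative, again a contradiction. Zeros with $-\pi/2<\varphi<0$ are excluded by symmetry.

Now take the boundary of the triangle with vertices $a/2$ and $2\pm2i$. Each of its points $z$ is at distance $\gtrsim|z|$ from $[a,b]\cup i\mathbb R$. Apply Lemma 7 around $z$ with $r=c|z|$, where $c$ is small. On these discs $|Q|\asymp1$, so $M\asymp T|z|\gtrsim TE$. The branches agree on overlapping discs, and $q(2)<0$ because $\psi'(2)/\psi(2)<0$.

Consequently $\frac1{2\pi i}\oint q\,dz=A$ and $\frac1{2\pi i}\oint p_0\,dz=-\frac12$. The error integrates to $O(\oint T^{-2}|z|^{-3}|dz|)=O((TE)^{-2})$. The argument principle and Lemma 4 give (a).

*Proof of (b).* Now put $y=z^{1/2}f(tz)$. Let $\Gamma$ be the polygonal path $\frac12\to\frac12+i\to-1+i\to-1$, and put $\varrho(z)=\sqrt\Delta+|z-\frac12|$. Around each $z\in\Gamma$ take the disc of radius $c\varrho(z)$, with $c$ small. Let $\Omega$ be the union of the upward vertical rays starting in these discs. We continue $y$ and $q$ to $\Omega$ from the upper half-plane, with $q\sim z^{1/2}$ at infinity.

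On $\Omega$ we have $|z-a|\asymp|z-b|\asymp\varrho$ and $|z|\asymp1+\varrho$. Hence

$$|q|\asymp\varrho(1+\varrho)^{-1/2},\qquad|q_1|\lesssim\varrho^{-2}|q|^{-1},$$

and $\int|q_1||dz|\lesssim1/\Delta$ along each ray.

In the upper half-plane,

$$\arg q=\tfrac12\big(\arg(z-a)+\arg(z-b)-\arg z\big)\in(0,\pi).$$

On the rest of $\Omega$, $q$ is within a factor $1+O(c)$ of $q(\frac12)$ or $q(-1)$, both of which lie in $i\mathbb R_+$. So $\operatorname{Im}q>0$ on $\Omega$, and $\operatorname{Re}\int q\,dz$ decreases up each ray.

The Liouville–Green error bound [O, Ch. 6, Theorem 11.1] therefore gives, on each ray, a decaying solution

$$q^{-1/2}e^{T\int q}(1+\epsilon),\qquad|\epsilon|\le\exp\Big(\frac2T\int|q_1||dz|\Big)-1=O\Big(\frac1{T\Delta}\Big).$$

The decaying solution is unique up to a factor, so this one is a multiple of $y$. Thus $y$ has no zeros in $\Omega$ if $M_1$ is large. Lemma 7 now applies along $\Gamma$, with $M\asymp T\varrho^2$. Its error integrates to $O(\int T^{-2}\varrho^{-5}|dz|)=O((T\Delta)^{-2})$.

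By Proposition 6, $|y|^2\operatorname{Im}(y'/y)$ equals $e^{-w_n}$ at $\frac12$ and $1$ at $-1$. Its positivity shows that the branch in Lemma 7 is our $q$. At these two points $p_0$ is real, so $\operatorname{Im}(y'/y)=T|q|(1+O((T\Delta)^{-2}))$. In the ratio of the two fluxes, the factors $|q|$ cancel the contribution of $p_0$. We obtain

$$w_n=2\operatorname{Re}\int_\Gamma(Tq+T^{-1}q_1)\,dz+O((T\Delta)^{-2}).$$

Continuation across $(a,b)$ gives $q(\bar z)=-\overline{q(z)}$, and likewise for $q_1$. So $2\operatorname{Re}\int_\Gamma$ is an integral counterclockwise around $[0,a]$. As $q<0$ on the upper side of $(0,a)$, we have $\oint q\,dz=B$. Lemma 4 gives (b). ∎

*Proof of Theorem 2.* We first check that (a) applies. The numbers $-E_j$ are the eigenvalues of $H=-T^{-2}\partial_z z\partial_z+z^2-z$. For $E'\in[0,\frac18]$, let $\phi$ be a fixed smooth bump on $(\frac13,\frac23)$ multiplied by $\exp(iT\int\sqrt{1-z-E'/z}\,dz)$. Then $\|(H+E')\phi\|\lesssim T^{-1}\|\phi\|$. So every such $E'$ is within $O(1/T)$ of some $E_j$.

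We may therefore choose $n_*$ with $M_1\le TE_{n_*}\le M_1+O(1)$. By (a) and (7), $n_*+\frac12=TA(E_{n_*})+O(1)$. Since $-A'\gtrsim1$ and $TE\ge m_0$, taking $m_0$ large forces $n<n_*$. Hence $TE_n\ge M_1$.

Put $\varepsilon=E_n-E$. By (a), $T|A(E_n)-A(E)|\lesssim1/(TE_n)$. This first gives $\varepsilon=O(1/T)$. So $E_n\asymp E$ and $1-4E_n\asymp\Delta$, and (b) applies too. The same bound then gives $\varepsilon=O(1/(T^2E\ell))$. Taylor expansion of (a) and (b), using (7), yields

$$T\varepsilon=-\frac{A_1}{TA'}+O\Big(\frac1{(TE)^2\ell}\Big),$$

$$w_n=TB+T\varepsilon B'+\frac{B_1}T+O\Big(\frac{T\varepsilon^2}\Delta+\frac{|\varepsilon|}{T\Delta^2}+\frac1{(T\Delta)^2}\Big).$$

After substitution, all errors are $O(1/(m^2\ell))$, because $\Delta^2\ell_1$ and $E^2\ell$ are bounded. Finally, Lemma 4 and the Wronskian identity give

$$B_1-\frac{B'A_1}{A'}=(\tfrac16-E)\frac{B''A'-B'A''}{A'}=-\frac{1-6E}{12E\Delta A'}.\qquad∎$$

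## 5. Summation

### 5.1 Two estimates

Use $\nu=TA(E)\in(0,\bar N)$ as the variable, and define

$$W(\nu)=TB,\qquad h(\nu)=-W'=\frac{2\pi\mathsf K}{\mathsf K'},\qquad\Lambda(\nu)=-\tfrac1{12}\log E-\tfrac1{24}\log\Delta .$$

Then $\tau=2\pi i/h$ and $m=TE\Delta\asymp\min(\nu,W)$. Theorem 2 reads

$$w_j=(W+\Lambda')(j+\tfrac12)+O\big(1/(m^2\ell)\big).\tag{10}$$

We have $W''=-1/(2mA'(E)^3)$. With (7), this gives

$$h\asymp\frac{\ell_1}\ell,\qquad|W''|\lesssim\frac1{m\ell^3},\qquad|\Lambda'|\lesssim\frac1{m\ell},\qquad|W'''|+|\Lambda''|\lesssim\frac1{m^2\ell}.\tag{11}$$

For small $c$, changing $\nu$ by at most $cm\ell$ changes $E$ and $\Delta$ by factors $1+O(c)$.

Now fix $v$, so that $W(N)=v$. From here on $m,\ell,\ell_1,h,\Lambda$ denote the values at $N$, and $m$ is assumed larger than a suitable constant. Let $n$ be an integer nearest to $N$, and put $\delta=N-n$.

**Lemma 9.**

$$\sum_{j<n}(w_j-v)=c_1(t)-\frac{T^2E}3-\frac{Nv}2+\Lambda+\frac h{24}-\frac{h\delta^2}2+O(1/m),\tag{12}$$

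$$\sum_{j<n}(-1)^j(w_j-v)=c_2(t)-\frac v2-(-1)^n\frac{h\delta}2+O(1/m).\tag{13}$$

*Proof.* The sums of $w_j$ and $(-1)^jw_j$ over $j<\lfloor\bar N/2\rfloor$ depend only on $t$. Between $\lfloor\bar N/2\rfloor$ and $n$ we use (10). Errors of the size in (10) add up to

$$O\Big(\int\frac{dE}{TE^2\Delta^2}\Big)=O(1/m),$$

where the integral is over the corresponding range of $E$. Up to such an error, (11) gives

$$w_j=\int_j^{j+1}W+\Big[\Lambda-\frac{W'}{24}\Big]_j^{j+1}\qquad\text{and}\qquad w_j=\frac{U(j)+U(j+1)}2,$$

where $U=W-W''/8+\Lambda'$.

Summing the first expression gives $\int_0^n(W-v)+\Lambda+h/24+O(1/m)$, plus a function of $t$. Now $\int_n^N(W-v)=h\delta^2/2+O(1/m)$, and $\int_0^N(W-v)\,d\nu=\int_v^{v_c}N\,dv$. So (6) gives (12).

The alternating sum of the second expression telescopes to $-\frac12(-1)^nU(n)$, plus a function of $t$. Since $U(n)=v+h\delta+O(1/m)$, we get (13). ∎

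Define

$$r_j=\begin{cases}\log(1+e^{w_j-v}),&j\ge n,\\ \log(1+e^{v-w_j}),&0\le j<n,\\0,&j<0,\end{cases}\qquad r_j^0=\log\big(1+e^{-h|j+\frac12-N|}\big)\quad(j\in\mathbb Z).$$

**Lemma 10.** We have $\sum_j(-1)^j(r_j-r_j^0)=O(1/m)$. If $v\ge T^{1/4}$, then also $\sum_j|r_j-r_j^0|=O(1/m)$.

*Proof.* Put $d_j=j+\frac12-N$ and $J=\{j:|d_j|\le cm\ell\}$. On $J$, (10) and (11) give

$$|w_j-v+hd_j|\lesssim\frac{1+d_j^2/\ell^2}{m\ell}.$$

Since $h\gtrsim1/\ell$, the left side is at most $1+h|d_j|/2$ if $c$ is small. Hence

$$\sum_{j\in J}|r_j-r_j^0|\lesssim\sum_je^{-h|d_j|/2}\,\frac{1+d_j^2/\ell^2}{m\ell}\lesssim\frac1m .$$

Outside $J$, both $r_j$ and $r_j^0$ decrease as $j$ moves away from $J$. They are therefore $O(e^{-c'm\ell_1})$ for some $c'>0$. The alternating series bound proves the first claim.

For the second, note that $\sum\lambda_j=\int_0^\infty x\operatorname{Ai}(x-t)^2dx=O(T)$. So only $O(T)$ indices have $w_j\ge0$, and $\sum_{w_j<0}e^{w_j}=O(T)$. The sum outside $J$ is thus $O(Te^{-c'm\ell_1}+Te^{-v})$.

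If $E\le\frac18$, then $m\asymp v\ge T^{1/4}$. If $E>\frac18$, then $m\ell_1\ge m\log(T/(4m))$, which increases with $m$ on the whole range $m\le T/16$. In both cases the sum outside $J$ is $O(1/T)$, provided $T$ and the lower bound on $m$ are large enough. ∎

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and let $\eta$ be Dedekind's function. Jacobi's triple product, followed by the modular transformation, gives

$$e^{h/24-h\|x\|^2/2}\prod_{j\in\mathbb Z}\big(1+e^{-h|j+\frac12-x|}\big)=\frac{\sum_le^{-h(l-x)^2/2}}{\eta(ih/2\pi)}=\frac{\vartheta(x|2\pi i/h)}{\eta(2\pi i/h)}.\tag{14}$$

### 5.2 Theorem 1 for $\beta=2$, and Theorem 3

Since $1-\gamma\lambda_j=(1-\lambda_j)(1+e^{w_j-v})$,

$$\log F_2(-t,\gamma)=\log F_2(-t,1)+\sum_{j<n}(w_j-v)+\sum_jr_j .$$

Let $v\ge T^{1/4}$. Then (12), Lemma 10 and (14) give

$$\log F_2=c_3(t)-\frac{T^2E}3-\frac{Nv}2+\Lambda+\log\frac{\vartheta(N|\tau)}{\eta(\tau)}+O(1/m).$$

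Now

$$\eta(\tau)=2^{-1/3}(kk')^{1/6}\vartheta(0|\tau),\qquad e^\Lambda(kk')^{-1/6}=\Big(\frac{\sqrt b}{a(b-a)}\Big)^{1/6}.$$

The expansion of the Barnes function gives $g(\xi)=e^{2\zeta'(-1)}\xi^{-1/6}(1+O(1/\xi))$. As $B=v/T$, it follows that

$$\log F_2=c_4(t)+\log Z+\log\frac{\vartheta(N|\tau)}{\vartheta(0|\tau)}+O(1/v+1/N).\tag{15}$$

Next let $v\le T^{1/4}$ and $\xi=v/2\pi$. We have $\mathsf K=\frac\pi2+O(E)$ and $\mathsf K'=\frac12\log(16/E)+O(E\ell)$. By (5), $E=\frac{2\xi}T(1+O(\xi/T))$ and

$$N=\bar N-\frac\xi\pi\Big(\log\frac{8T}\xi+1\Big)+O\Big(\frac{\xi^2}T\log\frac T\xi\Big).$$

Integrating and using (6), we find

$$\log Z=-\bar Nv+\xi^2\log(8T)+\log|G(1+i\xi)|^2+O(T^{-1/4}\log T).$$

The theta quotient is $1+O(E)$. So in this range the formula for $F_2$ follows from (1).

Comparing with (15) at $v=T^{1/4}$ gives $c_4(t)=O(T^{-1/4}\log T)$. This proves Theorem 1 for $\beta=2$. ∎

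*Proof of Theorem 3.* The expansion of $N$ above shows that $v\ge T^{1/4}$. By the product formula for $F_2$,

$$\frac{e^{-nv}\,\mathbb P(\mathcal N_t=n)}{F_2(-t,\gamma)}=\mathbb P\Big(\sum_{j\ge0}X_j=n\Big),$$

where the $X_j$ are independent Bernoulli variables with odds $e^{w_j-v}$.

Put $Y_j=X_j$ for $j\ge n$, $Y_j=1-X_j$ for $0\le j<n$, and $Y_j=0$ for $j<0$. Then $\mathbb P(Y_j=1)=1-e^{-r_j}$, and the event is $\sum_{j\ge n}Y_j=\sum_{j<n}Y_j$. By Lemma 10, replacing each $r_j$ by $r_j^0$ changes its probability by $O(1/m)$. After this replacement, the triple product shows that the probability is

$$\Big(\sum_le^{-hl^2/2}\Big)^{-1}=\frac{\sqrt{h/2\pi}}{\vartheta(0|\tau)}=\sqrt{\frac\pi{2\mathsf K'}} .$$

The relative error is $O(\sqrt\ell/m)=O(n^{-1}+T^{-1/4}\log T)$. Now apply the formula for $F_2$, with $\vartheta(n|\tau)=\vartheta(0|\tau)$. ∎

### 5.3 Theorem 1 for $\beta=1,4$

By Lemma 5,

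$$\mu=\sum_j(-1)^j\Big(2\log\big(1+\sqrt{\gamma\lambda_j}\big)-\log(1-\gamma\lambda_j)\Big).$$

The function $\log\frac{1+x}{1+\sqrt\gamma x}$ is nonnegative, increasing and $O(e^{-v})$ on $[0,1]$. The alternating series bound therefore gives

$$\mu(t,\gamma)=\mu(t,1)-\sum_j(-1)^j\log(1+e^{w_j-v})+O(e^{-v}).\tag{16}$$

The last sum equals $\sum_{j<n}(-1)^j(w_j-v)+\sum_j(-1)^jr_j$.

Put $\vartheta_\pm=\vartheta(\frac N2\mp\frac14|\frac\tau2)$. Apply (14) with $2h$ in place of $h$. Take $x=\frac N2+\frac14$ for the even indices and $x=\frac N2-\frac14$ for the odd ones. Since $\|\frac N2+\frac14\|^2-\|\frac N2-\frac14\|^2=(-1)^n\delta/2$, we get

$$\sum_j(-1)^jr_j^0=\log\frac{\vartheta_-}{\vartheta_+}+(-1)^n\frac{h\delta}2 .$$

Also $\operatorname{artanh}\sqrt\gamma=v/2+\log2+O(e^{-v})$. So (13), (16) and Lemma 10 give, whenever $v$ and $N$ exceed a constant,

$$\rho=c_5(t)+\log(\vartheta_+/\vartheta_-)+O(1/v+1/N).\tag{17}$$

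Fix a large $v$ and let $t\to\infty$. Then $\vartheta_\pm\to1$, and $\rho\to0$ by (4). So $\limsup|c_5(t)|\lesssim1/v$. As $v$ is arbitrary, $c_5(t)\to0$.

Next, $\mu$ increases with $\gamma$. Indeed, its derivative in $\sqrt\gamma$ is the alternating sum of the decreasing terms $2\sqrt{\lambda_j}/(1-\gamma\lambda_j)$. The limit $\operatorname{artanh}\sqrt\gamma$ is continuous, so (4) holds uniformly for $v$ in any bounded interval $[0,v_1]$. On that interval $\vartheta_\pm\to1$ uniformly as well. Use this for $v\le v_1$, use (17) for $v>v_1$, and then let $v_1\to\infty$. We obtain, uniformly in $v$,

$$\rho=\log(\vartheta_+/\vartheta_-)+O(1/N)+o(1).$$

Landen's identities state that

$$\vartheta_+\vartheta_-=\vartheta(\tfrac12|\tau)\,\vartheta(N|\tau),\qquad\vartheta(0|\tau)\,\vartheta(\tfrac12|\tau)=\vartheta(\tfrac12|2\tau)^2 .$$

Together with the formula for $F_2$, they give

$$F_2^{1/2}e^{\pm\rho/2}=\frac{Z^{1/2}\,\vartheta_\pm}{\vartheta(\frac12|2\tau)}\big(1+O(1/N)+o(1)\big).$$

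Insert this in (3), and use $\vartheta_++\vartheta_-=2\vartheta(N+\frac12|2\tau)$. All terms are positive, so the relative errors are preserved. This completes the proof of Theorem 1. ∎

### 5.4 The remaining strip

By (11), $v_c-W(N)=\int_0^Nh=O(\log T)$ for bounded $N$. So the remaining case is $v\ge v_c-\chi\log T$ with $\chi\ge0$ fixed. Take an integer $p>\chi+1$, and put

$$x_j=\frac{j!}{\sqrt{2\pi}}(2^{7/2}T)^{-j-1/2}e^{v_c-v}.$$

Bothner's theorem [B2] gives

$$F_2\sim2^{1/24}e^{\zeta'(-1)}\,t^{-1/8}e^{-t^3/12}\prod_{j<p}(1+x_j).$$

By [BBD], $\mu(t,1)=\frac12(v_c+\log2)+o(1)$. Since $x_p\to0$, formulas (2) and (16) and the alternating series bound give

$$\mu=\tfrac12(v_c+\log2)-\sum_{j<p}(-1)^j\log(1+x_j)+o(1).$$

By (3), this determines $F_1$ and $F_4$ with relative error $o(1)$ in the remaining strip.
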